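\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[comma,sort&compress]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\def\bx{\boldsymbol x}
\def\by{\boldsymbol y}
\def\bz{\boldsymbol z}
\def\bu{\boldsymbol u}
\def\bv{\boldsymbol v}
\def\bb{\boldsymbol b}
\def\be{\boldsymbol e}
\def\bX{\boldsymbol X}
\def\bZ{\boldsymbol Z}
\def\bxi{\boldsymbol \xi}
\def\bbeta{\boldsymbol \beta}
\def\bgamma{\boldsymbol \gamma}
\def\btheta{\boldsymbol \theta}
\def\bone{\boldsymbol 1}
\def\bzero{\boldsymbol 0}
\def\R{\mathbb R}
\def\cV{\mathcal V}

\begin{document}

\title[Multivariate Mercerian Theory]{Mercerian Theory for Multivariate
Regular Variation with Application to Laplace Transforms and Random Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

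\begin{abstract}
The Drasin--Shea theorem says that a function of one variable is regularly
varying if its ratio to a Mellin transform of itself converges. We prove a
version for monotone functions of $p$ variables, allowing a different scaling
in each coordinate. If the marginals are of the same order as the joint
function, convergence of the ratio is equivalent to multivariate regular
variation. The conclusion can fail when the marginals are larger by a factor
that diverges arbitrarily slowly. We apply the result to Laplace transforms and
to a converse of the multivariate Breiman lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Three kinds of theorem connect regular variation with integral transforms.
Abelian theorems pass from a function to its transform, and Tauberian theorems
pass back. Mercerian theorems assume regular variation of neither, and deduce it
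from convergence of the ratio of the two. In several variables the first two
kinds are well developed. Our purpose is to supply the third.

The model result is due to \cite{drasin:1968}. If $U$ is a measure on
$[0,\infty)$ with Laplace transform $\hat U$, and $\hat U(1/x)/U([0,x])$ has a
finite limit as $x\to\infty$, then $U$ is regularly varying. The Stieltjes
transform was treated by \cite{shea:1969}, general nonnegative kernels by
\cite{drasin:shea:1976}, kernels that change sign by \cite{jordan:1974}, and
Fourier and Hankel transforms by \cite{bingham:inoue:1997}. Chapter~5 of
\cite{bgt:1987} surveys the subject. All of this concerns $p=1$. For $p\geq2$,
Abelian and Tauberian theorems with a common scaling in all coordinates can be
found in \cite{stadtmuller:trautner:1981} and \cite{yakimiv:2005}, and
\cite{resnick:samorodnitsky:2015} allow the scalings to differ. We are not aware
of an earlier Mercerian theorem for $p\geq2$.

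The multivariate problem has a feature that is absent on the line. When $p=1$
the limit of the ratio is a number, and the limiting convolution equation is
solved by powers. When $p\geq2$ the limit is an unknown function of the
direction. The limiting equation then has a variable coefficient, and one must
show that it determines the dependence structure as well as the index.

We prove that it does, provided the marginals are of the same order as the joint
function (Theorem~\ref{t:main}). No slowly diverging factor can be allowed in
this condition (Theorem~\ref{t:sharp}). We also settle the more literal
extension of Drasin's theorem, in which the ratio tends to a constant as all
coordinates grow without restriction. For $p\geq2$ that extension is true for
exactly one of the attainable constants (Theorem~\ref{t:constant}). We do not
determine all the limiting ratios that force regular variation when the marginal
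condition is dropped.

Section~\ref{sec:rv} fixes terminology and records the one outside result that
the main proof uses. Section~\ref{sec:mercer} contains the Mercerian theorem.
Section~\ref{sec:app} applies it to Laplace transforms and to products of random
vectors, and gives the counterexamples.

\section{Regular variation of monotone functions}\label{sec:rv}

We consider functions $F:(0,\infty)^p\to[0,\infty)$ of two types:
\begin{itemize}
\item[(I)] $F$ is nondecreasing in each coordinate and not identically zero;
\item[(D)] $F$ is nonincreasing in each coordinate, bounded and strictly
positive.
\end{itemize}
Distribution functions of Radon measures are of type (I), and joint tails
$P[\bX>\bx]$ that never vanish are of type (D). Wherever $\pm$ appears, the
upper sign belongs to (I) and the lower sign to (D). The $i$th \emph{marginal}
of $F$ is
$$F_i(x)=\sup\{F(\bx):\,x_i=x\}.$$

Fix $\gamma_1,\dots,\gamma_p>0$ and nondecreasing scaling functions
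$b_i:(0,\infty)\to(0,\infty)$, with $b_i$ regularly varying of index
$1/\gamma_i$. We say that $F$ is \emph{regularly varying along}
$\bb=(b_1,\dots,b_p)$ if
\begin{equation}\label{e:rv}
\lim_{t\to\infty}\frac{F(\bb(t)\bx)}{F(\bb(t))}=V(\bx)<\infty,
\qquad \bx>\bzero .
\end{equation}
If $F$ is a distribution function or a joint tail and $V$ is continuous, this
gives vague convergence of the rescaled measures, on $[0,\infty)^p$ or on
$(0,\infty]^p$ respectively.

\subsection{Notation and two standard facts.}\label{subsec:notation}
Products, quotients, powers and inequalities of vectors are taken coordinate by
coordinate. We also write
$$
\begin{array}{ll}
\bone,\ \bzero & (1,\dots,1)\text{ and }(0,\dots,0).\\[1mm]
m(\bu) & \min_i u_i.\\[1mm]
\bu^+,\ \bu^- & \text{The numbers }\max(0,u_1,\dots,u_p)\text{ and }(-\bu)^+.\\[1mm]
f\asymp g & f/g\text{ lies between two positive constants.}\\[1mm]
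\text{a.e.} & \text{Almost everywhere for Lebesgue measure.}
\end{array}
$$

A nondecreasing function $V$ on $\R^p$ is continuous at $\bu$ as soon as
$s\mapsto V(\bu+s\bone)$ is continuous at $0$, so it is continuous a.e. By
Helly's diagonal argument, a locally uniformly bounded sequence of nondecreasing
functions has a subsequence $V_n$ that converges \emph{weakly} to a
nondecreasing $V$. This means that $V_n(\bu_n)\to V(\bu)$ whenever
$\bu_n\to\bu$ and $V$ is continuous at $\bu$.

The second fact is a case of the theorem of \cite{deny:1960}. Let $\bZ$ be a
random vector in $\R^q$ with a strictly positive density, let $r>0$, and let
$V\geq0$ be measurable and locally bounded. If $EV(\bu+\bZ)=rV(\bu)$ a.e., then
\begin{equation}\label{e:deny}
V(\bu)=\int e^{\btheta'\bu}\,\nu(d\btheta)\quad\text{a.e.}
\end{equation}
for a measure $\nu$ carried by $\{\btheta:Ee^{\btheta'\bZ}=r\}$.

\section{A Mercerian theorem for nonstandard regular variation}\label{sec:mercer}

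\subsection{Assumptions}\label{subsec:ass}
Let $\bxi=(\xi_1,\dots,\xi_p)$ be a random vector with positive coordinates, and
define the transform
\begin{equation}\label{e:transform}
\tilde F(\bx)=EF(\bx\,\bxi^{\pm1}).
\end{equation}
We use three conditions.
\begin{itemize}
\item[(A1)] The $\xi_i$ are independent, each has a strictly positive density on
$(0,\infty)$, and $E\xi_i^{-\epsilon}<\infty$ for some $\epsilon>0$.
\item[(A2)] There are constants $0<N<\sigma$, $A\geq1$ and $t_0$ such that
$E\xi_i^{\sigma\gamma_i}<\infty$ for all $i$ and
$$\Bigl(\frac{F(\bb(t'))}{F(\bb(t))}\Bigr)^{\pm1}\leq A\,(t'/t)^N,
\qquad t_0\leq t\leq t'.$$
\item[(A3)] There is $B\geq1$ such that $F_i(b_i(t))\leq B\,F(\bb(t))$ for all
$i$ and all large $t$.
\end{itemize}
Condition (A2) keeps the growth of $F$ inside the strip where the Mellin
transform of the kernel converges. It is automatic when the $\xi_i$ have moments
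of all positive orders (Lemma~\ref{l:auto}). Condition (A3) is the marginal
condition, and it is empty when $p=1$. The Mercerian hypothesis is
\begin{equation}\label{e:ratio}
\lim_{t\to\infty}\frac{\tilde F(\bb(t)\bx)}{F(\bb(t)\bx)}=R(\bx)<\infty,
\qquad\bx>\bzero .
\end{equation}
Nothing is assumed about the function $R$.

A logarithmic change of variables lets us treat (I) and (D) together. Put
$$
G(\bu)=F(e^{\pm\bu/\bgamma}),\qquad
\beta_i(\tau)=\pm\gamma_i\log b_i(e^{\pm\tau}),\qquad
Z_i=\gamma_i\log\xi_i .
$$
Both $G$ and $\bbeta$ are nondecreasing. The transform becomes
$$KG(\bu)=EG(\bu+\bZ),$$
and $t\to\infty$ becomes $\tau\to\omega:=\pm\infty$. We say that $\tau$ is
\emph{near} $\omega$ if it lies in a fixed half-line ending at $\omega$, which
may be shortened finitely many times. Regular variation of the $b_i$ gives
\begin{equation}\label{e:beta}
\bbeta(\tau+s)-\bbeta(\tau)\to s\bone,\qquad \tau\to\omega,\ s\in\R .
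\end{equation}
Set
$$
\phi(\tau)=G(\bbeta(\tau)),\qquad
G_\tau(\bu)=G(\bbeta(\tau)+\bu)/\phi(\tau).
$$
The function $\phi$ is nondecreasing, and it is positive near $\omega$.
Condition (A2) reads
\begin{equation}\label{e:potter}
\phi(\tau+s)\leq Ae^{Ns}\phi(\tau),\qquad s\geq0,\quad
\tau\text{ and }\tau+s\text{ near }\omega .
\end{equation}
Under (A1) and (A2), after decreasing $\epsilon$,
\begin{equation}\label{e:moments}
Ee^{sZ_i}<\infty,\qquad-\epsilon\leq s\leq\sigma .
\end{equation}
Statement \eqref{e:rv} says that $G_\tau$ converges pointwise, and
\eqref{e:ratio} says that $KG_\tau/G_\tau$ does. We keep the letters $V$ and $R$
for the limits in the new variables.

\begin{lemma}\label{l:auto}
Assume {\rm(A1)} and $E\xi_i^s<\infty$ for all $i$ and all $s>0$. Then each of
\eqref{e:rv} and \eqref{e:ratio} implies {\rm(A2)}.
\end{lemma}

\begin{proof}
By \eqref{e:beta}, for $\tau$ near $\omega$,
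$$
\frac{\phi(\tau+1)}{\phi(\tau)}\leq G_\tau(2\bone)
\leq\frac{KG_\tau(\bzero)}{P[\bZ\geq2\bone]}.
$$
The middle term is bounded under \eqref{e:rv}. The last term is bounded under
\eqref{e:ratio}, because $G_\tau(\bzero)=1$. Iteration gives \eqref{e:potter}
for some $A$ and $N$, and any $\sigma>N$ will do.
\end{proof}

\subsection{Regular variation implies convergence of the ratio.}\label{subsec:abel}
Assume (A1) and (A2), and fix $N'\in(N,\sigma)$. We claim that there is a
constant $A'$ with
\begin{equation}\label{e:dom}
G_\tau(\bu)\leq A'e^{N'\bu^+},\qquad\bu\in\R^p,\ \tau\text{ near }\omega .
\end{equation}
Let $\lambda=N'/N>1$. By \eqref{e:beta} and monotonicity,
$\beta_i(\tau+s)-\beta_i(\tau)\geq s/\lambda-1$ whenever $s\geq0$ and both
$\tau$ and $\tau+s$ are near $\omega$. Take $s=\lambda(\bu^++1)$. If $\tau+s$ is
near $\omega$, then $\bbeta(\tau)+\bu\leq\bbeta(\tau+s)$, and \eqref{e:potter}
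gives $G_\tau(\bu)\leq Ae^{Ns}$. Otherwise we are in case (D), the half-line is
$(-\infty,\tau_0]$, and $\tau_0-\tau<s$. Then
$$
G_\tau(\bu)\leq\frac{\sup G}{\phi(\tau)}\leq\frac{\sup G}{\phi(\tau_0)}\,Ae^{Ns}.
$$
This proves \eqref{e:dom}. By \eqref{e:moments}, $Ee^{N'\bZ^+}<\infty$. In the
other direction, \eqref{e:beta} and \eqref{e:potter} give
\begin{equation}\label{e:lower}
\liminf_{\tau\to\omega}G_\tau(\bu)\geq
\liminf_{\tau\to\omega}\frac{\phi(\tau+m(\bu)-1)}{\phi(\tau)}>0 .
\end{equation}
Dominated convergence now yields the Abelian half of the theory.

\begin{prop}\label{p:abel}
Assume {\rm(A1)} and {\rm(A2)}. If \eqref{e:rv} holds, then $V>0$ and
\eqref{e:ratio} holds with $R=\tilde V/V$.
\end{prop}

\subsection{Convergence of the ratio implies regular variation.}\label{subsec:mercer}
Assume (A1)--(A3) and \eqref{e:ratio}. As in the one-dimensional theory, we study
the limits of rescaled copies of the function. Let $\cV$ be the set of all weak
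limits of sequences $G_{\tau_n}$ with $\tau_n\to\omega$. By \eqref{e:dom}, every
such sequence has a weakly convergent subsequence. We must show that $\cV$ has
only one element.

\subsubsection{Consequences}
We first collect three properties of $\cV$.

\subsubsection*{1. The limiting equation}
By \eqref{e:dom}, \eqref{e:lower} and dominated convergence, every $V\in\cV$ is
strictly positive, satisfies $V(\bu)\leq A'e^{N'\bu^+}$ a.e., and solves
\begin{equation}\label{e:limeq}
KV=RV\quad\text{a.e.}
\end{equation}

\subsubsection*{2. Translation along the diagonal}
Let $G_{\tau_n}\to V$ weakly and let $s\in\R$. Along a subsequence,
$\phi(\tau_n)/\phi(\tau_n+s)$ tends to some $c\in(0,\infty)$. By \eqref{e:beta},
$G_{\tau_n+s}\to cV(\cdot+s\bone)$ weakly. So a positive multiple of
$V(\cdot+s\bone)$ belongs to $\cV$, and $V(\cdot+s\bone)$ also solves
\eqref{e:limeq}.

\subsubsection*{3. The smallest coordinate governs the size}
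Put $D=BAe^N>1$. If $G_{\tau_n}\to V$ weakly, then for every $\bu$,
\begin{equation}\label{e:sandwich}
D^{-1}V(\bu)\leq\liminf_{n}\frac{\phi(\tau_n+m(\bu))}{\phi(\tau_n)}
\leq\limsup_{n}\frac{\phi(\tau_n+m(\bu))}{\phi(\tau_n)}\leq DV(\bu).
\end{equation}
To see this, write $m=m(\bu)=u_i$ and choose $\delta\in(0,1)$ so that $V$ is
continuous at $\bu\pm\delta\bone$. Let $G_i$ be the $i$th marginal of $G$. For
large $n$, \eqref{e:beta} and (A3) give
\begin{align*}
G(\bbeta(\tau_n)+\bu+\delta\bone)&\leq G_i(\beta_i(\tau_n+m+1))
\leq B\phi(\tau_n+m+1),\\
G(\bbeta(\tau_n)+\bu-\delta\bone)&\geq\phi(\tau_n+m-1).
\end{align*}
Divide by $\phi(\tau_n)$, let $n\to\infty$, and use \eqref{e:potter} and the
monotonicity of $V$.

\subsubsection{The index}
Next we show that all the limits grow at the same rate.

\begin{lemma}\label{l:index}
There is $\rho\in[0,\sigma)$ such that $V(\bu)\asymp e^{\rho\,m(\bu)}$ on $\R^p$
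for every $V\in\cV$.
\end{lemma}

\begin{proof}
For $V\in\cV$ let $V^*(s)=\lim_{y\to\infty}V(s,y,\dots,y)$. By
\eqref{e:sandwich}, $V^*$ is finite and $V(\bu)\asymp V^*(m(\bu))$. Moreover,
every limit point of $\phi(\tau_n+s)/\phi(\tau_n)$ is within a factor $D$ of
$V^*(s)$. By monotone convergence, as $u_2,\dots,u_p\to\infty$,
$$
\frac{KV(\bu)}{V(\bu)}\to r_V(u_1):=\frac{EV^*(u_1+Z_1)}{V^*(u_1)} .
$$
By \eqref{e:limeq} and Fubini's theorem, $r_V=r_W$ a.e.\ for all $V,W\in\cV$.
Taking for $W$ a multiple of $V(\cdot+s\bone)$ gives $r_V(\cdot+s)=r_V$ a.e., for
each $s$. Hence $r_V$ is a.e.\ equal to a constant $r$ that does not depend on
$V$.

Apply \eqref{e:deny} with $q=1$. By strict convexity, the equation
$Ee^{\theta Z_1}=r$ has at most two roots. A negative root cannot contribute,
because $V^*$ is nondecreasing. If there is just one nonnegative root $\rho$,
then $V^*(s)=ce^{\rho s}$ for every $V\in\cV$. Otherwise there are two roots
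$0\leq\rho_1<\rho_2$, and
$$
V^*(s)=c_1e^{\rho_1s}+c_2e^{\rho_2s}
$$
with $c_1,c_2\geq0$ depending on $V$. These formulas hold for all $s$ by
monotonicity. We show that $c_1=0$ throughout $\cV$ or $c_2=0$ throughout $\cV$.
The reason is that the local growth rate of $\phi$ can pass from $\rho_1$ up to
$\rho_2$ but can never come back.

Let $\Delta=\rho_2-\rho_1$, $\bar\rho=(\rho_1+\rho_2)/2$ and
$T=20(\log D)/\Delta$. Define
$$
J(\tau)=\frac1T\log\frac{\phi(\tau+T)}{\phi(\tau)},\qquad
j_V(s)=\frac1T\log\frac{V^*(s+T)}{V^*(s)} .
$$
By \eqref{e:potter} and monotonicity, $|J(\tau+s)-J(\tau)|\leq\Delta/20$ for
$0\leq s\leq1$ and $\tau$ near $\omega$. If $G_{\tau_n}\to V$ weakly, every limit
point of $J(\tau_n+s)$ is within $\Delta/10$ of $j_V(s)$. If $c_1c_2=0$, then
$j_V$ is constant and equals $\rho_1$ or $\rho_2$. If $c_1c_2>0$, then $j_V$ is
a translate of one fixed function, which increases continuously from $\rho_1$ to
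$\rho_2$.

Call an integer $k$ \emph{central} if $|J(k)-\bar\rho|\leq\Delta/10$. A limit $V$
taken along central integers has $|j_V(0)-\bar\rho|\leq\Delta/5$. So $c_1c_2>0$,
and the translation parameter lies in a fixed bounded interval. Hence there is an
integer $L\geq1$, the same for all such $V$, with
$$
j_V(s)\geq\rho_2-\Delta/10,\qquad j_V(-s)\leq\rho_1+\Delta/10,\qquad s\geq L .
$$
Passing to subsequences, we conclude that every central $k$ near $\omega$
satisfies
\begin{equation}\label{e:oneway}
J(k+s)>\bar\rho+\Delta/10,\qquad J(k-s)<\bar\rho-\Delta/10,\qquad s=L,\dots,2L .
\end{equation}

Suppose there are infinitely many central integers near $\omega$. Choose two of
them, $k$ and $k'$, with $k'$ the smallest central integer not less than $k+L$.
By \eqref{e:oneway}, $k'>k+2L$. The sequence $J(k+L),\dots,J(k'-1)$ starts above
the central band, never enters it, and has steps too small to jump over it. So
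$J(k'-L)>\bar\rho$, which contradicts \eqref{e:oneway} for $k'$.

It follows that $J(\tau)\geq\bar\rho$ for all $\tau$ near $\omega$, or
$J(\tau)\leq\bar\rho$ for all $\tau$ near $\omega$. In the first case
$j_V\geq\bar\rho-\Delta/10$ for every $V\in\cV$, which forces $c_1=0$. In the
second case $c_2=0$ in the same way. Finally, $\rho\leq N'<\sigma$ by
\eqref{e:dom}.
\end{proof}

\subsubsection{Homogeneity}
The next argument adapts the familiar maximum principle proof of the
Choquet--Deny lemma; compare \citet[Section XI.2]{feller:1971}.

\begin{lemma}\label{l:homog}
Every $V\in\cV$ is continuous and satisfies
\begin{equation}\label{e:homog}
V(\bu+s\bone)=e^{\rho s}V(\bu),\qquad\bu\in\R^p,\ s\in\R .
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$ and put $W=e^{-\rho s}V(\cdot+s\bone)$. By Lemma~\ref{l:index}, the
essential supremum $M$ of $W/V$ is finite and positive. Both functions solve
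\eqref{e:limeq}, so $W/V=KW/KV$ a.e. Hence there are points $\bu_n$ with
$KW(\bu_n)/KV(\bu_n)\to M$.

Let $V_n=V(\bu_n+\cdot)/V(\bu_n)$. By Lemma~\ref{l:index} there is a constant $C$
such that for all $n$, $\bv$ and $a\in\R$,
\begin{equation}\label{e:Vn}
C^{-1}e^{-\rho\bv^-}\leq V_n(\bv)\leq Ce^{\rho\bv^+},\qquad
C^{-1}\leq e^{-\rho a}\frac{V_n(\bv+a\bone)}{V_n(\bv)}\leq C .
\end{equation}
Pass to a weak limit $V_\infty>0$. The random variables
$MV_n(\bZ)-e^{-\rho s}V_n(\bZ+s\bone)$ are nonnegative. Their expectations are
$$
\Bigl(M-\frac{KW(\bu_n)}{KV(\bu_n)}\Bigr)KV_n(\bzero),
$$
which tend to $0$ by \eqref{e:Vn} and \eqref{e:moments}. Since $\bZ$ has a
positive density, Fatou's lemma gives
$V_\infty(\cdot+s\bone)=Me^{\rho s}V_\infty$ a.e. Iterating this identity and
using the second bound in \eqref{e:Vn}, we get $C^{-1}\leq M^k\leq C$ for all
$k\geq1$. So $M=1$, that is, $V(\cdot+s\bone)\leq e^{\rho s}V$ a.e. The same
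conclusion for $-s$ gives equality a.e.

Thus \eqref{e:homog} holds for all rational $s$ on a dense set of points. Let
$\delta>0$ be rational and let $\max_i|u_i-u_i'|\leq\delta$. Choose $\bv$ in the
dense set with $\bu-\delta\bone\leq\bv\leq\bu$. Then
$V(\bu')\leq V(\bv+2\delta\bone)\leq e^{2\rho\delta}V(\bu)$. So $V$ is
continuous, and \eqref{e:homog} holds everywhere.
\end{proof}

\subsubsection{Uniqueness of the dependence structure}
The remaining step has no counterpart when $p=1$. The ratio of two solutions is
harmonic for a Markov chain on the set of directions. With nonstandard scaling
some coordinates of this chain may drift away from the smallest one. We show, by
a drift inequality of Foster's type, that one distinguished coordinate cannot,
and that this is enough.

\begin{lemma}\label{l:unique}
Let $0\leq\rho<\sigma$. Let $V$ and $W$ be nondecreasing functions on $\R^p$ that
satisfy \eqref{e:homog} and $V(\bu)\asymp W(\bu)\asymp e^{\rho\,m(\bu)}$. If
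$KV/V=KW/W$ a.e., then $V/W$ is constant.
\end{lemma}

\begin{proof}
If $\rho=0$, monotonicity and \eqref{e:homog} make both functions constant. The
case $p=1$ is immediate. So let $\rho>0$ and $p\geq2$. Put $\mu_j=EZ_j$, and
number the coordinates so that $\mu_1=\min_j\mu_j$.

\emph{Step 1: compactification.} Let
$H=(-\infty,\infty]^p\setminus\{(\infty,\dots,\infty)\}$, and extend $W$ to $H$
by $W(\bu)=\sup\{W(\bv):\bv\in\R^p,\ \bv\leq\bu\}$. The extension is finite,
positive and nondecreasing, and it satisfies \eqref{e:homog}. It is also
continuous. Indeed, suppose $\bu_n\to\bu$ in $H$, and take $\delta>0$ and a
finite $\bv\leq\bu$. Eventually $\bv-\delta\bone\leq\bu_n\leq\bu+\delta\bone$,
and so
$$e^{-\rho\delta}W(\bv)\leq W(\bu_n)\leq e^{\rho\delta}W(\bu).$$
Extend $V$ in the same way. Then $h=V/W$ is continuous on $H$ and invariant under
adding multiples of $\bone$. It is determined by its values on the compact set
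$$\Sigma=\{\bu\in[0,\infty]^p:\,m(\bu)=0\}.$$

For $\bu\in H$, let $E_{\bu}$ denote expectation after weighting the law of
$\bZ$ by
$$w_{\bu}(\bz)=W(\bu+\bz)/KW(\bu).$$
Monotonicity and \eqref{e:homog} give
\begin{equation}\label{e:weight}
0<w_{\bu}(\bz)\leq e^{\rho\bz^+}/Ee^{-\rho\bZ^-}.
\end{equation}
By dominated convergence, $KV$ and $KW$ are continuous on $H$. So the a.e.\
identity $KV/KW=h$ holds on all of $H$. In other words,
\begin{equation}\label{e:harm}
h(\bu)=E_{\bu}h(\bu+\bZ),\qquad\bu\in H .
\end{equation}

\emph{Step 2: the drifts.} Define
$$d_j(\bu)=E_{\bu}Z_j-\mu_j=\operatorname{Cov}\bigl(Z_j,w_{\bu}(\bZ)\bigr).$$
By \eqref{e:weight} and \eqref{e:moments}, $d_j$ is continuous on $\Sigma$.
Condition on the coordinates of $\bZ$ other than $Z_j$. They are independent of
$Z_j$, and $w_{\bu}$ is nondecreasing, so Chebyshev's covariance inequality gives
$d_j(\bu)\geq0$. Since $w_{\bu}$ is continuous and $\bZ$ has a positive density,
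equality holds exactly when $w_{\bu}$ does not depend on $z_j$. In particular
$d_j(\bu)=0$ if $u_j=\infty$.

Since $\rho>0$, the function $w_{\bu}$ is not constant. So $d_j(\bu)>0$ for some
$j$ with $u_j<\infty$. By compactness there are $\delta>0$ and $L>0$ such that,
for $\bu\in\Sigma$,
\begin{equation}\label{e:drifts}
\sum_{j=1}^pe^{-u_j}d_j(\bu)\geq\delta,\qquad\text{and}\qquad
d_1(\bu)\leq\frac{\delta}{4p}\quad\text{if }u_1\geq L .
\end{equation}

\emph{Step 3: a Lyapunov function.} We have $e^y\leq1+y+y^2e^{|y|}$ for real $y$.
By \eqref{e:weight}, \eqref{e:moments}, independence and $\rho<\sigma$, there are
therefore $\eta_0\in(0,1]$ and $C_1>0$ such that, for $0<\eta\leq\eta_0$, all $j$
and all $\bu\in\Sigma$,
\begin{align*}
E_{\bu}e^{\eta(Z_1-Z_j)}&\leq1+\eta E_{\bu}(Z_1-Z_j)+C_1\eta^2\\
&\leq1+\eta\bigl(d_1(\bu)-d_j(\bu)\bigr)+C_1\eta^2 .
\end{align*}
The second line uses $\mu_1\leq\mu_j$. Take
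$\eta=\min(\eta_0,\delta/(4pC_1))$, and for $\bu\in H$ with $u_1<\infty$ set
$$\Psi(\bu)=\sum_{j=2}^pe^{\eta(u_1-u_j)}.$$
Let $\bu\in\Sigma$ with $L\leq u_1<\infty$. Since
$e^{-u_j}\leq e^{-\eta u_j}\leq1$, \eqref{e:drifts} gives
\begin{align}
E_{\bu}\Psi(\bu+\bZ)-\Psi(\bu)
&\leq\eta e^{\eta u_1}\Bigl((p-1)\bigl(d_1(\bu)+C_1\eta\bigr)
-\sum_{j=2}^pe^{-u_j}d_j(\bu)\Bigr)\nonumber\\
&\leq\eta e^{\eta u_1}\bigl(p\,d_1(\bu)+pC_1\eta-\delta\bigr)<0 .
\label{e:foster}
\end{align}

\emph{Step 4: the maximum principle.} Let $M=\max_\Sigma h$, and let $M'$ be the
maximum of $h$ over $\Sigma\cap\{u_1\leq L\}$. Suppose $M'<M$. Points with finite
coordinates are dense in $\Sigma$, so there are such a point $\bv$ and a number
$a>0$ with $h(\bv)-a\Psi(\bv)>M'$.

On $\Sigma\cap\{u_1<\infty\}$ the function $h-a\Psi$ is continuous. It tends to
$-\infty$ as $u_1\to\infty$, because $\Psi(\bu)\geq e^{\eta u_1}$ when $u_1>0$.
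So it attains its maximum at some $\bu$, and $u_1>L$ because $\Psi\geq0$. Both
$h$ and $\Psi$ are invariant under adding multiples of $\bone$. Hence
$$E_{\bu}(h-a\Psi)(\bu+\bZ)\leq(h-a\Psi)(\bu).$$
By \eqref{e:harm} this contradicts \eqref{e:foster}.

Thus $h(\bu)=M$ for some $\bu\in\Sigma$ with $u_1<\infty$. By \eqref{e:harm},
positivity of the density and continuity, $h(\bu+\bz)=M$ for all $\bz\in\R^p$.
Take $z_1=-u_1$ and let the other coordinates of $\bz$ tend to infinity. This
gives $M=h(\be)$, where $\be=(0,\infty,\dots,\infty)$. The same argument applied
to $-h$ gives $\min_\Sigma h=h(\be)$. So $h$ is constant.
\end{proof}

\subsubsection{The result}
We return to the original variables.

\begin{theorem}\label{t:main}
Let $F$ be of type {\rm(I)} or {\rm(D)} and assume {\rm(A1)--(A3)}. Then the
ratio condition \eqref{e:ratio} holds if and only if $F$ is regularly varying
along $\bb$. In that case there is $\rho\geq0$ for which the following hold.
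\begin{itemize}
\item[(i)] The function $F(\bb(t))$ is regularly varying with index $\pm\rho$.
The limit $V$ in \eqref{e:rv} is positive and continuous, and
$V(c^{\bone/\bgamma}\bx)=c^{\pm\rho}V(\bx)$ for $c>0$.
\item[(ii)] We have $R=\tilde V/V$. Moreover,
$R(\bx)\to E\xi_i^{\rho\gamma_i}$ when $x_i$ is fixed and the other coordinates
tend to $\infty$ in case {\rm(I)}, or to $0$ in case {\rm(D)}.
\item[(iii)] Given $\bb$, $\bxi$ and the type of $F$, the function $R$ allows at
most two values of $\rho$, and $R$ and $\rho$ together determine $V$.
\end{itemize}
If the $\xi_i$ have finite moments of all positive orders, {\rm(A2)} may be
omitted.
\end{theorem}

\begin{proof}
One implication is Proposition~\ref{p:abel}. For the other, Lemmas~\ref{l:index}
and~\ref{l:homog} and equation \eqref{e:limeq} show that any two elements of
$\cV$ satisfy the hypotheses of Lemma~\ref{l:unique}. So they are proportional.
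They are continuous and $G_\tau(\bzero)=1$, so they equal $1$ at the origin.
Hence $\cV$ has a single element $V$, and $G_\tau\to V$ everywhere. This is
\eqref{e:rv}.

By \eqref{e:beta} and \eqref{e:homog},
$\phi(\tau+s)/\phi(\tau)\to V(s\bone)=e^{\rho s}$, which completes (i). The
$i$th marginal of $V$ is finite by Lemma~\ref{l:index}, so by \eqref{e:homog} it
is a multiple of $e^{\rho u_i}$. Proposition~\ref{p:abel} and monotone
convergence then give (ii). Part (iii) follows from (ii), strict convexity of
$\rho\mapsto E\xi_1^{\rho\gamma_1}$, and Lemma~\ref{l:unique}. The last
assertion is Lemma~\ref{l:auto}.
\end{proof}

\section{Application to Laplace transforms and random products}\label{sec:app}

\subsection{Laplace transforms.}\label{subsec:laplace}
Let $U$ be a nonzero measure on $[0,\infty)^p$ such that
$$
\hat U(\bone/\bx)=\int e^{-\sum_iv_i/x_i}\,U(d\bv)<\infty,\qquad\bx>\bzero .
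$$
Write $U(\bx)=U([\bzero,\bx])$ and $U_i(x)=U(\{\bv:v_i\leq x\})$. As in
\cite{resnick:samorodnitsky:2015}, we express the transform through independent
standard exponential variables $\xi_i$. Since
$P[\bv\leq\bx\bxi]=e^{-\sum_iv_i/x_i}$,
$$\hat U(\bone/\bx)=EU(\bx\bxi).$$
These $\xi_i$ satisfy (A1), and $E\xi_i^s=\Gamma(1+s)$ for $s>-1$.
Theorem~\ref{t:main} therefore gives the following result, which for $p=1$ is
Drasin's theorem.

\begin{theorem}\label{t:laplace}
Suppose $U_i(b_i(t))=O\bigl(U(\bb(t))\bigr)$ as $t\to\infty$, for each $i$. Then
$$
\frac{\hat U\bigl(\bone/(\bb(t)\bx)\bigr)}{U(\bb(t)\bx)}
$$
has a finite limit $R(\bx)$ for every $\bx>\bzero$ if and only if $U$ is
regularly varying along $\bb$. The index $\rho$ of $U(\bb(t))$ then satisfies
$R(\bx)\to\Gamma(1+\rho\gamma_i)$ as the coordinates other than $x_i$ tend to
infinity.
\end{theorem}

The choice $P[\xi_i>s]=1/(1+s)$ gives the same equivalence for the Stieltjes
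transform $\int\prod_ix_i(x_i+v_i)^{-1}\,U(d\bv)$, provided the growth bound in
(A2) holds with $N\max_i\gamma_i<1$.

\subsection{The role of the marginal condition.}\label{subsec:sharp}
Both counterexamples below use
$$\ell(s)=2+\sin\log\log(s+3),\qquad s\geq0 .$$
This function oscillates between $1$ and $3$, and $\ell(ts)-\ell(t)\to0$ as
$t\to\infty$ for each $s>0$.

\begin{theorem}\label{t:sharp}
Let $p\geq2$ and let $Q(t)\to\infty$. There is a measure $U$ such that
$U_i(t)\leq Q(t)\,U(t\bone)$ for all $i$ and all large $t$, and
$$\hat U\bigl(\bone/(t\bx)\bigr)/U(t\bx)\to2,\qquad\bx>\bzero,$$
but $U$ is not regularly varying along $\bb(t)=t\bone$.
\end{theorem}

\begin{proof}
Put $w(t)=\max\bigl(1,\inf_{s\geq t}Q(s)\bigr)^{1/(p+2)}$. This is nondecreasing
and tends to infinity. Let $U$ have density
$$
f(\bv)=\bigl(\ell(v_1)v_2+v_1\bigr)\,
1\Bigl\{\max_iv_i\leq w\bigl(m(\bv)\bigr)\,m(\bv)\Bigr\}.
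$$
For $\bv>\bzero$ we have $f(t\bv)/t-(\ell(t)v_2+v_1)\to0$, and
$f(t\bv)/t\leq3v_2+v_1$. By dominated convergence,
\begin{align*}
t^{-p-1}U(t\bx)&=\tfrac12\bigl(\ell(t)x_2+x_1\bigr)x_1\cdots x_p+o(1),\\
t^{-p-1}\hat U\bigl(\bone/(t\bx)\bigr)&=\bigl(\ell(t)x_2+x_1\bigr)x_1\cdots x_p+o(1).
\end{align*}
So the ratio tends to $2$, while $U(t\bx)/U(t\bone)$ has no limit if
$x_1\neq x_2$.

If $f(\bv)>0$ and $v_i\leq t$, then every coordinate of $\bv$ is at most $tw(t)$.
Hence $U_i(t)\leq4(tw(t))^{p+1}$. Since $U(t\bone)\geq(1+o(1))t^{p+1}$, for large
$t$ we get $U_i(t)/U(t\bone)\leq5w(t)^{p+1}\leq Q(t)$.
\end{proof}

One may instead drop the marginal condition and strengthen the mode of
convergence, requiring
\begin{equation}\label{e:unres}
\hat U(\bone/\bx)/U(\bx)\to c<\infty\qquad\text{as }\min_ix_i\to\infty .
\end{equation}
Let $\kappa=\Gamma(1+\theta_0)\approx0.8856$ be the minimum of the gamma function
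on $(0,\infty)$. It is attained only at $1+\theta_0\approx1.4616$.

\begin{theorem}\label{t:constant}
Let $p\geq2$. If \eqref{e:unres} holds, then $c\geq\kappa^p$. If it holds with
$c=\kappa^p$, then for every $\bx>\bzero$,
$$
U(\by\bx)/U(\by)\to(x_1\cdots x_p)^{\theta_0}\qquad\text{as }\min_iy_i\to\infty .
$$
For every $c>\kappa^p$ there is a measure that satisfies \eqref{e:unres} and is
not regularly varying along $\bb(t)=t\bone$.
\end{theorem}

\begin{proof}
We have $e^{-2p}U(2\by)\leq\hat U(\bone/\by)$. So \eqref{e:unres} gives
$U(2\by)\leq CU(\by)$ once $\min_iy_i$ is large. The functions
$\bu\mapsto U(\by e^{\bu})/U(\by)$ are then dominated by $C'e^{N\bu^+}$ for some
$C'$ and $N$, and their lower limits are positive. Every weak limit $V$ is
therefore positive and satisfies $EV(\bu+\log\bxi)=cV(\bu)$ a.e.

By \eqref{e:deny}, $V$ is a mixture of exponentials $e^{\btheta'\bu}$ with
$\theta_i>-1$ and $\prod_i\Gamma(1+\theta_i)=c$. Hence $c\geq\kappa^p$. If
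equality holds, the only possible exponent is $\btheta=\theta_0\bone$. Then $V$
is continuous by monotonicity, and $V(\bzero)=1$ identifies it.

Now let $c>\kappa^p$. Choose $\theta_1>\theta_0$ with
$\Gamma(1+\theta_1)=c\kappa^{1-p}$, and put
$$a(x)=\int_0^x\theta_1s^{\theta_1-1}\ell(s)\,ds\sim\ell(x)x^{\theta_1}.$$
The function
$$
U(\bx)=\bigl(a(x_1)x_2^{\theta_0}+x_1^{\theta_0}x_2^{\theta_1}\bigr)
\prod_{i\geq3}x_i^{\theta_0}
$$
is the distribution function of a sum of two product measures. Each of the two
satisfies \eqref{e:unres}, by Proposition~\ref{p:abel} with $p=1$, and so their
sum does. On the other hand,
$$
\frac{U(t\bx)}{U(t\bone)}=
\frac{\ell(t)x_1^{\theta_1}x_2^{\theta_0}+x_1^{\theta_0}x_2^{\theta_1}}{\ell(t)+1}
\prod_{i\geq3}x_i^{\theta_0}+o(1),
$$
which has no limit if $x_1\neq x_2$.
\end{proof}

\subsection{A converse to Breiman's lemma.}\label{subsec:breiman}
Let $\bX\geq\bzero$ be a random vector independent of $\bxi$. Breiman's lemma
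\citep{breiman:1965} and its multivariate form \citep{basrak:davis:mikosch:2002}
show that $\bxi\bX$ inherits regular variation from $\bX$ when $\bxi$ has enough
moments. The inverse theorems of \cite{jacobsen:2009} and \cite{damek:2014}
start from regular variation of the product. In the next statement neither vector
is assumed to be regularly varying. It covers, for example, gamma, lognormal and
absolute Gaussian multipliers.

\begin{theorem}\label{t:breiman}
Let $\bxi$ satisfy {\rm(A1)} and have finite moments of all positive orders.
Suppose that $P[\bX>\bx]>0$ for all $\bx>\bzero$, and that
$$
P[X_i>b_i(t)]=O\bigl(P[\bX>\bb(t)]\bigr),\qquad i=1,\dots,p .
$$
Then
$$
\frac{P[\bxi\bX>\bb(t)\bx]}{P[\bX>\bb(t)\bx]}
$$
has a finite limit $R(\bx)$ for every $\bx>\bzero$ if and only if the joint tail
of $\bX$ is regularly varying along $\bb$. In that case $P[\bX>\bb(t)]$ is
regularly varying with index $-\rho\leq0$, the joint tail of $\bxi\bX$ is
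regularly varying along $\bb$, and $R(\bx)\to E\xi_i^{\rho\gamma_i}$ as the
coordinates other than $x_i$ tend to $0$.
\end{theorem}

\begin{proof}
The function $F(\bx)=P[\bX>\bx]$ is of type (D), and
$\tilde F(\bx)=EF(\bx/\bxi)=P[\bxi\bX>\bx]$. Since $F_i(x)\leq P[X_i>x]$,
condition (A3) holds, and Theorem~\ref{t:main} applies. Finally,
$$
\frac{\tilde F(\bb(t)\bx)}{\tilde F(\bb(t))}\to\frac{R(\bx)V(\bx)}{R(\bone)},
$$
which is the assertion about $\bxi\bX$.
\end{proof}

\end{document}
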